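# The inverse Galois problem for infinitesimal group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a perfect field of characteristic $p>0$. We prove that every finite connected $k$-group scheme is a quotient of the local Nori fundamental group of $k(s)$. This is the local Abhyankar conjecture of Romagny, Tonini and Zhang. For $k$ algebraically closed, we solve every finite embedding problem for the Nori fundamental group scheme of a function field in one variable. We deduce that this group scheme does not depend on the function field, which disproves the anabelian conjecture of the same authors.

## 1. Introduction

Throughout, $k$ is a perfect field of characteristic $p>0$. A $k$-group scheme is *local* if it is finite and connected. "Subgroup" means closed $k$-subgroup scheme, and a "surjective" homomorphism is a faithfully flat one.

Romagny, Tonini and Zhang [RTZ] attach to each field $K\supset k$ a pro-local group scheme $\pi^L(K/k)$. Its homomorphisms to a local group scheme $G$ are the isomorphism classes of $G$-torsors over $K$. It is the purely inseparable counterpart of the absolute Galois group. They made two conjectures.

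**Conjecture I** (anabelian). If $K_1,K_2$ are finitely generated and not finite over $k$, and $\pi^L(K_1/k)\cong\pi^L(K_2/k)$, then $K_1\cong K_2$ over $k$.

**Conjecture II** (local Abhyankar conjecture). Every local $k$-group scheme is a quotient of $\pi^L(k(s)/k)$.

### Previous results

The known cases of Conjecture II come from work on Otabe's conjecture for affine curves. For $k$ algebraically closed, the main cases are:

- nilpotent groups, and first Frobenius kernels of semisimple simply connected groups (Otabe [O1]);
- solvable groups, and extensions with solvable kernel of groups already realized (Otabe [O2]);
- non-abelian simple groups for $p>5$ (Otabe, Tonini and Zhang [OTZ]).

The last result uses the classification of simple Lie algebras. It also covers some groups in smaller characteristic and over $\mathbb F_p$. To my knowledge there was no general method for embedding problems with non-solvable kernel, a difficulty pointed out in [O2].

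Towards Conjecture I, it is shown in [RTZ] that a field homomorphism inducing an isomorphism on $\pi^L$ is an isomorphism. In the étale setting, Harbater [H] and Pop [P] proved that the absolute Galois group of a function field in one variable over an algebraically closed field is free.

### New results

**Theorem A.** *Let $k$ be any perfect field of characteristic $p>0$.*

1. *For every local $k$-group scheme $G$ there is a $G$-torsor over $k(s)$ that is not induced from a proper subgroup. Thus Conjecture II is true. The torsor can be chosen to extend over $s=0$, with any prescribed restriction to $k[s]/(s^m)$.*
2. *Let $G$ be any finite $k$-group scheme. Suppose that $\pi_0(G)$ has a torsor over $k[s]_{(s)}$ that is geometrically connected over $k$ and trivial at $s=0$. Then $G$ has a torsor over $k(s)$ that is geometrically connected over $k$ and not induced from a proper subgroup.*

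By the surjectivity results of [RTZ], the first assertion then holds over every finitely generated extension of $k$ of positive transcendence degree. Finite fields $k$ are allowed.

Let $\pi^N(K/k)$ be Nori's fundamental group scheme of $K$ with a geometric base point (see §2).

**Theorem B.** *Let $k$ be algebraically closed and let $K/k$ be a function field in one variable. Let $G\to\bar G$ be a surjection of finite $k$-group schemes. Then every surjection $\pi^N(K/k)\to\bar G$ lifts to a surjection $\pi^N(K/k)\to G$.*

**Theorem C.** *Let $k$ be algebraically closed and let $K_1,K_2$ be function fields in one variable over $k$. Then*
$$\pi^N(K_1/k)\cong\pi^N(K_2/k)\qquad\text{and}\qquad\pi^L(K_1/k)\cong\pi^L(K_2/k).$$
*Thus Conjecture I is false over every algebraically closed field of characteristic $p$.*

The proofs work for all $p$ and use no classification. They do not control the branch locus, so they do not settle Otabe's conjecture for a fixed affine curve.

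### Method

The method has a parallel in the Galois closure of Antei and Emsalem [AE]. They regard a cover $f$ as an algebra $f_*\mathcal O$ in a Tannakian category. All structure on the cover is then controlled by the Tannaka group of the subcategory that this algebra generates. A similar group appears here in a category of differential modules.

Suppose we want to lift a $G/N$-torsor over $K$ to $G$, where $N$ is killed by Frobenius. There is a canonical lift $\operatorname{Spec}B$ over $K^{1/p}$. To descend it to $K$ we need a connection $D$ on $B$ with $D^p=0$.

Choose an arbitrary $D$ and consider the Tannaka group of $(B,D)$. By van der Put [vdP], such a group is *commutative*, with Lie algebra generated by the $p$-curvature $D^p$. Correcting $D$ inside this Lie algebra is therefore an abelian problem, whatever the structure of $N$. We work directly with the Lie algebra, so no theorem of [AE] or [vdP] is needed in the proofs.

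The abelian problem is solved in §3. Over a non-closed field it has a Brauer obstruction, which we kill by substituting an additive polynomial for $s$. Sections 4 and 5 construct the lifts, and §6 makes their monodromy contain $N$.

## 2. Conventions and standard facts

### Local rings

Let $O$ be the local ring of a smooth $k$-curve at a $k$-point, with uniformizer $s$ and fraction field $K$. Put $\hat O=k[[s]]$ and $\hat K=k((s))$. We work in one of two cases.

**(a)** The field $k$ is algebraically closed. The only *admissible extension* of $O$ is $O'=O$.

**(b)** $O=k[s]_{(s)}$. An *admissible extension* is a ring $O'=k[u]_{(u)}\subset\hat O$, where $u$ is a uniformizer of $\hat O$ and $s=\phi(u)$ with $\phi\in u+u^2k[u]$.

We write $K'$ for the fraction field of $O'$. The ring $O'$ is again of type (a) or (b), with the same completion as $O$. A composite of admissible extensions is admissible.

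Put $t=s^{1/p}$ and $R=O^{1/p}=O[t]$. For an $O$-algebra $A$, write $A[t]=A\otimes_OR$, and let $\partial=d/dt$ be the $A$-linear derivation of this ring. Then $\partial^p=0$ and $\partial^{p-1}(t^{p-1})=-1$.

### Pointed torsors

Let $M$ be an algebraically closed field containing $K$. A *pointed torsor* over $K$ under a finite $k$-group scheme $G$ is a right $G$-torsor $P$ with a point $y\in P(M)$. It *reduces to* $H\subset G$ if $P$ has an $H$-subtorsor containing $y$. If $G$ is local, the point $y$ is unique.

There is a profinite $k$-group scheme $\pi^N(K/k)$ whose homomorphisms to $G$ correspond, functorially in $G$, to isomorphism classes of pointed $G$-torsors [N, Z]. A homomorphism factors through $H$ exactly when the pointed torsor reduces to $H$. The maximal pro-local quotient of $\pi^N(K/k)$ is $\pi^L(K/k)$.

When $O$ is given, we take $M$ to be an algebraic closure of $\hat K$, with the valuation $v$ normalized by $v(s)=1$. We use the same terminology for torsors over $\hat K$.

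### Facts used

**(F1) The Cartier operator** [GS, §9.2]. Let $L$ be a function field in one variable over $k$, or a completion of one. For $z\in L\setminus L^p$, define $C:\Omega_L\to\Omega_L$ by
$$C\Big(\sum_{i=0}^{p-1}f_i^pz^i\,dz\Big)=f_{p-1}\,dz .$$
This is independent of $z$ and satisfies $C(f^p\omega)=fC\omega$. One has $C\omega=\omega$ if and only if $\omega=dg/g$ for some $g\in L^\times$. At every place,
$$\operatorname{ord}(C\omega)\ge\lfloor\operatorname{ord}(\omega)/p\rfloor,\qquad \operatorname{res}(C\omega)^p=\operatorname{res}(\omega).$$
On a finite product of such fields we apply $C$ factor by factor.

**(F2) Fixed vectors.** Let $F$ be a $p$-linear endomorphism of a finite-dimensional vector space, and suppose its image spans the space. Then, after a finite Galois extension of scalars, there is a basis of $F$-fixed vectors.

**(F3) Cartier descent** [K, §5]. Let $W$ be an $A[t]$-module with an $A$-linear operator $D$ such that $Dt-tD=1$ and $D^p=0$. Put $W^D=\ker D$. Then $W=A[t]\otimes_AW^D$, and the formation of $W^D$ commutes with any base change of $A$. This is Morita equivalence for the matrix algebra $\operatorname{End}_A(A[t])$.

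**(F4) Jacobson's formula** [DG, II, §7]. Let $D,a$ lie in an associative $\mathbb F_p$-algebra. If the elements $(\operatorname{ad}D)^ia$, $i\ge0$, commute with one another, then
$$(D+a)^p=D^p+a^p+(\operatorname{ad}D)^{p-1}a .$$

**(F5) The Harbater–Pop theorem** [H, P]. Let $k$ be algebraically closed and let $K/k$ be a function field in one variable. Then $\operatorname{Gal}(K^{\rm sep}/K)$ is free profinite of rank $|k|$. In particular, every finite embedding problem for it with nontrivial kernel has $|k|$ surjective solutions [FJ, §25.1].

## 3. The abelian problem

**Lemma 3.1.** *Let $L/K$ be finite separable, and let $\Sigma$ be the set of places of $L$ above the closed point of $O$. Let $\omega\in\Omega_L^{\oplus r}$ be regular at $\Sigma$. Then there is an admissible extension $O'$ such that*
$$\omega\in(1-C)\,\Omega_{L'}^{\oplus r},\qquad\text{where } L'=L\otimes_KK'.$$

*Proof.* Write $\sim$ for congruence modulo the image of $1-C$. Since $\omega\sim C\omega$, by (F1) we may assume that $\omega$ has at most simple poles.

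For a reduced effective divisor $\Delta$ on the smooth projective curve of $L$, put $V=H^0(\Omega(\Delta))$. This finite-dimensional $k$-space is stable under $C$. It decomposes as $V_{\rm nil}\oplus V_{\rm bij}$, where $C$ is nilpotent on the first summand and bijective on the second.

*Case (a).* Choose $\Delta$ with $\omega\in V^{\oplus r}$. The map $1-C$ is bijective on $V_{\rm nil}$. By (F2) applied to $C^{-1}$, the space $V_{\rm bij}$ has a $C$-fixed basis. In this basis $1-C$ acts on coordinates by $\lambda\mapsto\lambda-\lambda^{1/p}$, which is surjective. This proves case (a).

*Case (b).* Here $\Sigma$ is the set of zeros of $s$. Put $\gamma=\dim_kH^0(\Omega)$ and $q=p^\gamma$. Elements of $V_{\rm nil}$ have zero residues, so they are regular. Hence $C^\gamma V=V_{\rm bij}$ for every choice of $\Delta$.

Let $w\in\Sigma$ have uniformizer $z$. A regular form $b\,dz$ over the completion $L_w$ is the image under $1-C$ of the regular form
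$$-\sum_{j\ge1}z^{p^j-1}b^{p^j}\,dz .$$
So $\omega=(1-C)\theta_w$ over $L_w$, with $\theta_w$ regular.

By Riemann–Roch there is $\theta\in\Omega_L^{\oplus r}$ that has at most simple poles and agrees with each $\theta_w$ to any prescribed order. Indeed, it suffices to allow simple poles at enough places outside $\Sigma$. Replace $\omega$ by $\omega-(1-C)\theta$. We may then assume that $\omega$ vanishes on $\Sigma$ to at least the order of $s^q$, and still has at most simple poles.

Thus $\omega=s^q\eta_0$ with $\eta_0\in V^{\oplus r}$ for some reduced $\Delta$. Put $\eta=C^\gamma\eta_0\in V_{\rm bij}^{\oplus r}$. Then
$$\omega\sim C^\gamma\omega=s\eta .$$

The vectors $C^i\eta$ are linearly dependent over $k$. Applying a power of $C^{-1}$ to a relation and rescaling, we obtain
$$\eta+\sum_{i=1}^eb_iC^i\eta=0,\qquad b_i\in k .$$
Define the admissible extension by
$$s=\phi(u)=u+\sum_{i=1}^e(b_iu)^{p^i}.$$
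Since $\phi'=1$, the algebra $L'$ is étale over $L$. Over $L'$ we have
$$s\eta=u\eta+\sum_i(b_iu)^{p^i}\eta\ \sim\ u\eta+\sum_ib_iu\,C^i\eta=0 .\qquad\square$$

Now let $\mathfrak c$ be a finite-dimensional commutative restricted Lie algebra over $K$, with $p$-map written $x\mapsto x^p$. For a commutative $K$-algebra $A$, define an additive map
$$\wp:A[t]\otimes_K\mathfrak c\to A\otimes_K\mathfrak c,\qquad \wp(fx)=f^px^p+\partial^{p-1}(f)\,x ,$$
where $f\in A[t]$ and $x\in A\otimes_K\mathfrak c$. It is functorial in $A$. This is the operator of the Artin–Milne sequence [AM].

Since $\wp(t^{p^{j+1}-1}x^{p^j})=s^{p^{j+1}-1}x^{p^{j+1}}-s^{p^j-1}x^{p^j}$, summing gives
$$\wp\Big(\sum_{0\le j<J}t^{p^{j+1}-1}x^{p^j}\Big)=-x+s^{p^J-1}x^{p^J}.\tag{1}$$
The definition and this identity are equally valid with $\hat K$ in place of $K$.

**Proposition 3.2.** *Let $\psi\in\mathfrak c$ satisfy $\psi^{p^j}\to0$ in the $s$-adic topology. Let $\Lambda\subset\hat K[t]\otimes_K\mathfrak c$ be an open subgroup containing $t^{p^{j+1}-1}\psi^{p^j}$ for all $j\ge0$. Then there are an admissible extension $O'$ and an element*
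$$a\in\Lambda\cap(K'[t]\otimes_K\mathfrak c)\qquad\text{with}\qquad\wp(a)=-\psi .$$

*Proof.* Put $\psi_J=s^{p^J-1}\psi^{p^J}$. By (1), it suffices to solve $\wp(a)=-\psi_J$ in $\Lambda\cap(K'[t]\otimes\mathfrak c)$ for one value of $J$.

The $K$-spans of $\{\psi^{p^j}:j\ge J\}$ decrease with $J$. They stabilize at a subspace $\mathfrak t$ that is spanned by its $p$-th powers. By (F2), there is a finite Galois extension $L/K$ such that $L\otimes\mathfrak t$ has a basis $e_1,\dots,e_r$ with $e_i^p=e_i$.

Put $\hat L=L\otimes_K\hat K$. Let $\operatorname{Tr}$ denote summation over $\operatorname{Gal}(L/K)$, acting on the factor $L$. It is continuous and commutes with $\wp$. Choose $\lambda\in L$ with $\operatorname{Tr}\lambda=1$.

For large $J$ we can write $\lambda\psi_J=\sum b_ie_i$ with $b_i\in L$, and $b_i\to0$ in $\hat L$ as $J\to\infty$. Consider the equations
$$f_i^p+\partial^{p-1}f_i=-b_i\qquad(1\le i\le r).\tag{2}$$
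By (1), for large $J$ they have the solutions
$$\hat f_i=\sum_{j\ge0}t^{p^{j+1}-1}b_i^{p^j}\in\hat L[t],$$
and these tend to $0$ as $J\to\infty$. Fix $J$ so large that the forms $b_i\,ds$ are regular at $\Sigma$ and $\operatorname{Tr}(\sum\hat f_ie_i)\in\Lambda$.

For $A=\hat L$ or $A=L\otimes_KK'$, the map $f\mapsto\eta=f^p\,ds$ is a bijection $A[t]\to\Omega_A$. For $A=\hat L$ it is a homeomorphism. The definition of $C$ gives $C\eta=-\partial^{p-1}(f)\,ds$. So (2) becomes
$$(1-C)\eta_i=-b_i\,ds .$$

By Lemma 3.1, these equations have solutions $\eta_i$ over $L'=L\otimes_KK'$ for some admissible $O'$. By (F1),
$$\hat f_i^{\,p}\,ds-\eta_i=d\hat g_i/\hat g_i\qquad\text{for some }\hat g_i\in\hat L^\times .$$
Choose $g_i\in L^\times$ close to $\hat g_i$, and replace $\eta_i$ by $\eta_i+dg_i/g_i$. This gives solutions $f_i\in L'[t]$ of (2) arbitrarily close to $\hat f_i$.

If they are close enough, then $a=\operatorname{Tr}(\sum f_ie_i)$ lies in $\Lambda\cap(K'[t]\otimes\mathfrak c)$. Finally $\wp(a)=-\operatorname{Tr}(\lambda\psi_J)=-\psi_J$. $\square$

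## 4. Lifts and connections

Let $1\to N\to G\to\bar G\to1$ be an exact sequence of finite $k$-group schemes, and let $\bar P$ be a $\bar G$-torsor over $O$. A *lift* over an $O$-algebra $A$ is a $G$-torsor $P$ over $A$ with an equivariant map $P\to\bar P_A$.

**Lemma 4.1.** *For $m\geq1$, every lift over $O/s^m$ extends to a lift over $\hat O$.*

*Proof.* Embed $G$ in $\mathrm{GL}_d$ and put $Y=(\bar P\times_k\mathrm{GL}_d)/G$. Locally on $\operatorname{Spec}O$ in the flat topology, $Y$ is isomorphic to $\mathrm{GL}_d/N$. So $Y$ is smooth over $O$.

A point of $Y(A)$ is a lift over $A$ together with a trivialization of the induced $\mathrm{GL}_d$-torsor. Such a trivialization exists when $A$ is local. Now apply Hensel's lemma to $Y$. $\square$

**In the rest of §4 and in §§5–6, assume that $N$ is killed by Frobenius and that $\bar P$ has a lift over $\hat O$.**

**Lemma 4.2.** *There is a lift $Q$ over $R$ such that every lift over $\hat O$ becomes isomorphic to $Q$, as a lift, over $\hat O[t]$.*

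*Proof.* Identify $R$ with $O$ by $x\mapsto x^p$. Base change from $O$ to $R$ then becomes the Frobenius twist $(-)^{(p)}$.

The Frobenius $G\to G^{(p)}$ factors through a homomorphism $\bar G\to G^{(p)}$. Put $Q=\bar P\times^{\bar G}G^{(p)}$. The relative Frobenius of $\bar P$ makes $Q$ a lift of $\bar P^{(p)}$.

If $P$ is a lift over $\hat O$, its relative Frobenius $P\to P^{(p)}$ is $N$-invariant. It therefore factors through an equivariant map $\bar P_{\hat O}\to P^{(p)}$. This map induces the required isomorphism. $\square$

Write $Q=\operatorname{Spec}B$ and $\bar B=\mathcal O(\bar P)\otimes_OR\subset B$. Let $\mathcal N$ be the module of $G$-invariant derivations of $B$ that vanish on $\bar B$.

Trivializing $Q$ locally in the flat topology shows that $\mathcal N=Q\times^G\mathfrak n$, where $\mathfrak n=\operatorname{Lie}N$. Thus $\mathcal N$ is a restricted Lie algebra that is free of finite rank over $R$. Its $p$-map is the $p$-th power of operators. We write
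$$B_A=A\otimes_OB,\qquad\mathcal N_A=A\otimes_O\mathcal N,\qquad\hat{\mathcal N}=\mathcal N_{\hat O}.$$

For a flat $O$-algebra $A$, a *connection* over $A$ is a $G$-invariant derivation of $B_A$ that restricts to $1\otimes\partial$ on $\mathcal O(\bar P_A)\otimes_OR$. Let $\mathcal D(A)$ be the set of connections.

For $D\in\mathcal D(A)$, the operator $D^p$ is an invariant derivation that vanishes on $\mathcal O(\bar P_A)\otimes_OR$. So $D^p\in\mathcal N_A$. We call $D$ *$p$-flat* if $D^p=0$.

**Lemma 4.3.**

1. *If $D\in\mathcal D(A)$ is $p$-flat, then $P_D=\operatorname{Spec}B_A^D$ is a lift over $A$. Every lift over $\hat O$ arises in this way.*
2. *There is $D_0\in\mathcal D(O)$, and $\mathcal D(A)=D_0+\mathcal N_A$ for every flat $A$.*
3. *If $D,D'\in\mathcal D(\hat O)$ are $p$-flat and $D-D'\in s^m\hat{\mathcal N}$, then $P_D$ and $P_{D'}$ are isomorphic lifts over $O/s^m$.*
4. *If $D\in\mathcal D(K)$ is $p$-flat and $P_D$ extends to a $G$-torsor over $O$, then $D\in\mathcal D(O)$.*

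*Proof.* (1) The algebra $B_A^D$ is $G$-stable and contains $\mathcal O(\bar P_A)$. By (F3), its spectrum becomes $Q$ over the faithfully flat extension $A[t]$. So it is a lift. Conversely, let $P$ be a lift over $\hat O$. Lemma 4.2 gives $B_{\hat O}\cong\mathcal O(P)\otimes_OR$, and we take $D=1\otimes\partial$.

(2) Connections are the solutions in $A\otimes_O\operatorname{End}_O(B)$ of a finite inhomogeneous linear system with coefficients in $O$. The homogeneous system has solution module $\mathcal N_A$. By (1) there is a solution over $\hat O$. By faithful flatness there is one over $O$.

(3) This is the base change assertion in (F3).

(4) Let $P$ be the extension. The scheme of isomorphisms of $G$-torsors $P_R\to Q$ is finite over the normal ring $R$. Hence the given isomorphism over $K[t]$ extends over $R$. So $B=\mathcal O(P)\otimes_OR$, and $D$ preserves $B$. $\square$

For $D,D'\in\mathcal D(\hat K)$, we write $D\equiv D'\pmod{s^m}$ if $D-D'\in s^m\hat{\mathcal N}$.

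## 5. Approximation

Let $D$ be a connection over $K$ or $\hat K$, and put $\psi=D^p$. Let $\mathfrak c$ be the span, over that field, of
$$\psi,\ \psi^p,\ \psi^{p^2},\ \dots$$
This is the Lie algebra described in the introduction. It is finite-dimensional, commutative and closed under $p$-th powers. Its elements commute with $D$ and with $t$.

For $a\in\hat K[t]\otimes\mathfrak c$, we also write $a$ for its image in $\mathcal N_{\hat K}$. Since $[D,fx]=\partial(f)x$ for $x\in\mathfrak c$, formula (F4) gives
$$(D+a)^p=\psi+\wp(a).\tag{3}$$

Suppose that $\psi\in s^m\hat{\mathcal N}$ with $m\ge1$. Then $\psi^{p^j}\in s^{mp^j}\hat{\mathcal N}$. By (1) and (3), the series
$$D^\sharp=D+\sum_{j\ge0}t^{p^{j+1}-1}\psi^{p^j}\tag{4}$$
defines a $p$-flat connection over $\hat K$ with $D^\sharp\equiv D\pmod{s^m}$.

**Proposition 5.1.** *Let $D_*\in\mathcal D(\hat K)$ be $p$-flat and let $m\ge1$. Then there are an admissible extension $O'$ and a $p$-flat $D'\in\mathcal D(K')$ with $D'\equiv D_*\pmod{s^m}$.*

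*Proof.* By Lemma 4.3(2), $\mathcal D(K)$ is dense in $\mathcal D(\hat K)$. The map $D\mapsto D^p$ is continuous. So we can choose $D\in\mathcal D(K)$ with
$$D\equiv D_*\pmod{s^m}\qquad\text{and}\qquad\psi=D^p\in s^m\hat{\mathcal N}.$$

Form $\mathfrak c\subset\mathcal N_K$ as above. Let $\Lambda$ be the preimage of $s^m\hat{\mathcal N}$ in $\hat K[t]\otimes_K\mathfrak c$. The hypotheses of Proposition 3.2 hold, so we obtain $O'$ and $a\in\Lambda\cap(K'[t]\otimes\mathfrak c)$ with $\wp(a)=-\psi$. By (3), $D'=D+a$ has the required properties. $\square$

## 6. Making the monodromy contain $N$

Fix $\bar y\in\bar P(M)$. Since $N$ is local, $Q$ and every $P_D$ have a unique $M$-point above $\bar y$. We denote all these points by $y$.

**Proposition 6.1.** *Let $D_*\in\mathcal D(\hat K)$ be $p$-flat and let $m\ge1$. Then there is a $p$-flat $D_1\equiv D_*\pmod{s^m}$ with the following property. If $D\in\mathcal D(\hat K)$ is $p$-flat and sufficiently close to $D_1$, and $(P_D,y)$ reduces to $H\subset G$, then $H\supset N$.*

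*Proof.* **Step 1: a linear test for reductions.** Put $E=\hat K[t]\subset M$, and let $\mathfrak p$ be the kernel of $y:B_{\hat K}\to M$. The trivialization $g\mapsto yg$ identifies
$$M\otimes_EB_{\hat K}=M\otimes_kk[G],\qquad M\otimes_E\mathcal N_{\hat K}=M\otimes_k\mathfrak n .$$
Let $I=k[G]\cap(M\otimes_E\mathfrak p)$. This is a finite-dimensional $k$-space.

For $D\in\mathcal D(\hat K)$, the Leibniz rule shows that $b\mapsto y(Db)$ is $E$-linear on $\mathfrak p$. Extend it $M$-linearly and restrict it to $I$. We obtain a $k$-linear map
$$\sigma_D:I\to M,\qquad\text{with kernel }Z(D).$$
For $a\in\mathcal N_{\hat K}$ and $f\in I$ we have
$$\sigma_{D+a}(f)=\sigma_D(f)+\langle a,f\rangle,\tag{5}$$
where $\langle a,f\rangle$ is the derivative of $f$ at the identity along $a\in M\otimes\mathfrak n$. Let $\mathfrak n^\perp\subset k[G]$ be the space of functions whose derivatives at the identity along $\mathfrak n$ vanish.

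Suppose that $D$ is $p$-flat and that $(P_D,y)$ reduces to $H$. Let $I_H\subset k[G]$ be the ideal of $H$. The ideal of the $H$-subtorsor generates an ideal $\mathfrak a\subset\mathfrak p$ of $B_{\hat K}$. It is generated by elements killed by $D$, so $D\mathfrak a\subset\mathfrak a$. Also $M\otimes_E\mathfrak a=M\otimes_kI_H$. It follows that $I_H\subset Z(D)$.

If moreover $Z(D)\subset\mathfrak n^\perp$, then $\mathfrak n\subset\operatorname{Lie}H$. The groups $N\cap H$ and $N$ are then killed by Frobenius and have the same Lie algebra. Both have order $p^{\dim\mathfrak n}$, so $N\subset H$.

It therefore suffices to find $D_1$ such that $Z(D)\subset\mathfrak n^\perp$ for all $D$ near $D_1$.

**Step 2: semicontinuity.** The module $\hat{\mathcal N}$ is finitely generated and $I$ is finite-dimensional. Hence there is a constant $c$ with
$$v\langle a,f\rangle\ge-c\qquad(a\in\hat{\mathcal N},\ f\in I).$$
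Elements of $M$ with distinct valuations are linearly independent over $k$. So $v$ takes finitely many values on $\sigma_D(I)\setminus\{0\}$. By (5), it follows that
$$Z(D')\subset Z(D)\qquad\text{for all $D'$ sufficiently close to $D$.}$$

**Step 3: choice of $D_1$.** Among the $p$-flat connections congruent to $D_*$ modulo $s^m$, choose $D_1$ with $\dim_kZ(D_1)$ minimal. We claim that $Z(D_1)\subset\mathfrak n^\perp$.

Suppose instead that $f\in Z(D_1)\setminus\mathfrak n^\perp$. Apply (F3) to the operator $\operatorname{ad}D_1$ on $\mathcal N_{\hat K}$. It shows that the elements commuting with $D_1$ span $\mathcal N_{\hat K}$ over $E$. So one of them, say $a$, has $\langle a,f\rangle\ne0$. After multiplying by a power of $s$, we may assume that $a\in\hat{\mathcal N}$.

For $\ell\ge m$ we have $(D_1+s^\ell a)^p=s^{p\ell}a^p$. By (4), the connection $D_2=(D_1+s^\ell a)^\sharp$ is $p$-flat and satisfies
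$$D_2\equiv D_1+s^\ell a\pmod{s^{p\ell}}.$$
By (5), $\sigma_{D_2}(f)$ differs from $s^\ell\langle a,f\rangle$ by an element of valuation at least $p\ell-c$. So $\sigma_{D_2}(f)\ne0$ for large $\ell$.

By Step 2, $Z(D_2)\subsetneq Z(D_1)$ for large $\ell$. This contradicts minimality and proves the claim. Steps 1 and 2 now give the proposition. $\square$

## 7. The lifting theorem and Theorem A

**Theorem 7.1.** *Let $O$ be of type (a) or (b). Let $G\to\bar G$ be a surjection of finite $k$-group schemes with local kernel $N$. Let $\bar P$ be a $\bar G$-torsor over $O$, let $\bar y\in\bar P(M)$, and let $P_m$ be a lift over $O/s^m$ with $m\ge1$.*

*Then there are an admissible extension $O'$ and a lift $P$ over $O'$ such that:*

1. *$P$ restricts to $P_m$ over $O'/s^m=O/s^m$;*
2. *if $y$ is the point above $\bar y$, every subgroup to which $(P_{\hat K},y)$ reduces contains $N$.*

*Proof.* First suppose that $N$ is killed by Frobenius. By Lemmas 4.1 and 4.3(1), $P_m$ is the restriction of $P_{D_*}$ for some $p$-flat $D_*\in\mathcal D(\hat O)$. Choose $D_1$ as in Proposition 6.1.

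Proposition 5.1 gives an admissible $O'$ and a $p$-flat $D\in\mathcal D(K')$ as close to $D_1$ as we wish. In particular we can take $D\equiv D_*\pmod{s^m}$. Since $K'\cap\hat O=O'$, Lemma 4.3(2) shows that $D\in\mathcal D(O')$. Then $P=P_D$ satisfies (1) by Lemma 4.3(3), and (2) by Proposition 6.1.

In general we use induction on the order of $N$. If $N\ne1$, its Frobenius kernel $N_1$ is nontrivial and normal in $G$. Apply the induction hypothesis to $G/N_1\to\bar G$ and $P_m/N_1$. This gives a $G/N_1$-torsor $P'$ over an admissible extension. Over that extension, apply the first case to $G\to G/N_1$, $P'$ and $P_m$. This gives a lift $P$ satisfying (1).

Neither extension changes $\hat K$. If $(P_{\hat K},y)$ reduces to $H$, then $H\supset N_1$. The pointed torsor $P'_{\hat K}$ then reduces to $H/N_1$, so $H/N_1\supset N/N_1$. Hence $H\supset N$. $\square$

*Proof of Theorem A.* (1) Apply Theorem 7.1 with $\bar G=1$ and $O=k[s]_{(s)}$, taking for $P_m$ the prescribed torsor. We obtain a $G$-torsor over $k[u]_{(u)}$, where $s=\phi(u)$. It is not induced from a proper subgroup even over $k((u))$. Since $k(u)$ is a rational function field, this proves Conjecture II.

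To obtain the prescribed restriction in the original coordinate, choose $\chi\in z+z^2k[z]$ with $\phi(\chi(z))\equiv z\pmod{z^m}$. Pull back along $u=\chi(z)$, which does not change the completion, and rename $z$ as $s$.

(2) Let $\bar P$ be the given $\pi_0(G)$-torsor. Over $\bar k(s)$ it is a Galois field extension. Pull it back along $s\mapsto s/(1+s^\ell)$, where $\ell\neq p$ is a prime larger than the order of $G$. This map has degree $\ell$ and sends $0$ and $\infty$ to $0$. So $\bar P$ stays geometrically connected and trivial at $0$, and it becomes unramified at $\infty$.

Apply Theorem 7.1 with $N=G^0$, $m=1$ and the trivial lift at $0$. The extension $s=\phi(u)$ is totally ramified at $\infty$. Over $\bar k(s)$ it is therefore linearly disjoint from $\bar P$, so $\bar P_{k(u)}$ is geometrically connected. The same holds for $P_{k(u)}$, since $P\to\bar P_{O'}$ is a universal homeomorphism.

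In particular $P_{k(u)}$ has a single point, so every subtorsor contains $y$. The group $H$ of a subtorsor therefore contains $G^0$. It also surjects onto $\pi_0(G)$, because $\bar P_{k(u)}$ is connected. Hence $H=G$. $\square$

## 8. Theorems B and C

In this section $k$ is algebraically closed, of cardinality $\kappa$. Let $K=k(X)$ for a smooth connected curve $X$, and put $\pi=\pi^N(K/k)$.

Call a profinite $k$-group scheme $\Gamma$ *small* if $\dim_kk[\Gamma]<\kappa$. A small $\Gamma$ is the limit of a directed family of fewer than $\kappa$ finite quotients $\Gamma_i$. Every homomorphism from $\Gamma$ to a finite group scheme factors through some $\Gamma_i$.

**Lemma 8.1.** *Let $N\ne1$ be a minimal normal subgroup of a finite $k$-group scheme $G$. Let $\bar\rho:\pi\to G/N$ be surjective, and let $\Gamma$ be a small quotient of $\pi$. Then $\bar\rho$ has a surjective lift $\rho:\pi\to G$ that does not factor through $\Gamma$.*

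*Proof.* The Frobenius kernel of $N$ is normal in $G$. So $N$ is either étale or killed by Frobenius. Put $\bar G=G/N$.

*Suppose that $N$ is étale.* Then $G=\bar G\times_{\pi_0(\bar G)}\pi_0(G)$ and $G^0\cong\bar G^0$. By (F5), the map $\pi\to\pi_0(\bar G)$ has $\kappa$ surjective lifts to $\pi_0(G)$. Fewer than $\kappa$ of them factor through $\Gamma$. Choose one that does not, and combine it with $\bar\rho$ to obtain $\rho:\pi\to G$.

The image of $\rho$ surjects onto $\bar G$, so it contains $G^0$. It also surjects onto $\pi_0(G)$, so it equals $G$.

*Suppose that $N$ is killed by Frobenius.* A torsor over $K$ under a finite $k$-group scheme extends over all but finitely many points of $X$. Since $|X(k)|=\kappa$, there is a point of $X$ over whose local ring $O$ the torsor $\bar P$ of $\bar\rho$ and the torsors of all the $\Gamma_i$ extend. It suffices to find a surjective lift whose torsor does not extend over $O$.

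The special fibre of $\bar P$ is trivial. So Lemmas 4.1 and 4.3 give a $p$-flat $D\in\mathcal D(\hat O)$. We first construct a $p$-flat connection
$$D_*\in\mathcal D(\hat K)\setminus\mathcal D(\hat O).$$
Let $\mathfrak l\subset\hat{\mathcal N}$ be the centralizer of $D$. By (F3), $\hat{\mathcal N}=\hat O[t]\otimes_{\hat O}\mathfrak l$. Hence $\mathfrak l/s\mathfrak l=\hat{\mathcal N}/t\hat{\mathcal N}\cong\mathfrak n$ as restricted Lie algebras. There are two cases.

- Some iterate of the $p$-map vanishes on $\mathfrak n$. Then it vanishes on $\mathfrak l\subset M\otimes\mathfrak n$. Choose $0\ne x\in\mathfrak l$ with $x^p=0$, and put $D_*=D+s^{-\ell}x$ with $\ell$ large.

- Otherwise, some element of $\mathfrak n$ is not $p$-nilpotent. By (F2), applied to the span of its high $p$-power iterates, there is $0\ne\bar x\in\mathfrak n$ with $\bar x^p=\bar x$. Lift $\bar x$ to $x_0\in\mathfrak l$. Since $x_0^{p^{j+1}}-x_0^{p^j}=(x_0^p-x_0)^{p^j}\to0$, the sequence $x_0^{p^j}$ converges. Its limit $x\in\mathfrak l$ lifts $\bar x$ and satisfies $x^p=x$. Put $D_*=D+t^{-1}x$. By (F4), $D_*^p=s^{-1}x-s^{-1}x=0$.

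Propositions 6.1 and 5.1, in case (a), now give a $p$-flat $D'\in\mathcal D(K)$ with $D'\equiv D_*\pmod s$, such that every subgroup to which $(P_{D'},y)$ reduces contains $N$. The corresponding lift $\rho$ of $\bar\rho$ is surjective. Since $D'\notin\mathcal D(O)$, its torsor does not extend over $O$, by Lemma 4.3(4). $\square$

**Proposition 8.2.** *Let $\pi\to\Gamma$ be a surjection with $\Gamma$ small. Let $\Gamma'\to\Gamma$ be a surjection of profinite $k$-group schemes with finite kernel $N$. Then $\pi\to\Gamma$ lifts to a surjection $\pi\to\Gamma'$.*

*Proof.* An extension of a small group by a finite group is small. By induction on the order of $N$, we may therefore assume that $N$ is a minimal normal subgroup of $\Gamma'$.

Choose a finite quotient $G$ of $\Gamma'$ into which $N$ embeds. Then $N$ is minimal normal in $G$, and $\Gamma'=\Gamma\times_{G/N}G$. Take $\rho:\pi\to G$ as in Lemma 8.1. It defines a lift $\pi\to\Gamma'$.

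The image under $\rho$ of $\ker(\pi\to\Gamma)$ is nontrivial, normal in $G$, and contained in $N$. So it equals $N$, and the lift is surjective. $\square$

*Proof of Theorem B.* This is Proposition 8.2 with $\Gamma$ finite. $\square$

*Proof of Theorem C.* We use the back-and-forth argument of Iwasawa and Chatzidakis for free profinite groups [FJ, Chapters 24–25].

Put $\pi_i=\pi^N(K_i/k)$. An algebraic closure of $K_i$ has cardinality $\kappa$. So there are at most $\kappa$ isomorphism classes of pointed torsors over $K_i$ under finite $k$-group schemes. List the finite quotients of $\pi_i$ as $(G_{i,\alpha})_{\alpha<\kappa}$.

We construct an inverse system $(\Gamma_\alpha)_{\alpha\le\kappa}$ with compatible surjections from both $\pi_1$ and $\pi_2$. Start with $\Gamma_0=1$. At a limit ordinal take the inverse limit. Surjectivity is preserved there, since it amounts to injectivity on coordinate rings.

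Suppose that $\Gamma_\alpha$ has been constructed and is small.

1. Let $\Gamma'$ be the image of $\pi_1$ in $\Gamma_\alpha\times G_{1,\alpha}$. By Proposition 8.2, lift $\pi_2\to\Gamma_\alpha$ to a surjection $\pi_2\to\Gamma'$.
2. Let $\Gamma_{\alpha+1}$ be the image of $\pi_2$ in $\Gamma'\times G_{2,\alpha}$. By Proposition 8.2, lift $\pi_1\to\Gamma'$ to a surjection $\pi_1\to\Gamma_{\alpha+1}$.

The dimension of $k[\Gamma_\alpha]$ is finite for finite $\alpha$, and at most $|\alpha|$ for infinite $\alpha$. So $\Gamma_\alpha$ is small for every $\alpha<\kappa$, and the construction continues up to $\kappa$.

Every finite quotient of $\pi_i$ factors through $\Gamma_\kappa$. Hence both surjections $\pi_i\to\Gamma_\kappa$ are isomorphisms, and $\pi_1\cong\pi_2$. Passing to maximal pro-local quotients gives $\pi^L(K_1/k)\cong\pi^L(K_2/k)$.

Taking $K_1=k(s)$ and $K_2$ the function field of an elliptic curve gives a counterexample to Conjecture I. $\square$
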